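\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\dot B}
\newcommand{\Dd}{\dot\Delta}
\newcommand{\Sd}{\dot S}
\newcommand{\Pp}{\mathcal P}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The corotational Oldroyd-B model near critical regularity]{Global solutions of the corotational Oldroyd-B model near critical regularity: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Oldroyd-B model, critical Besov spaces, Lipschitz flow, logarithmic estimates}
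\subjclass[2020]{35Q35, 35B65, 76A10}

\begin{abstract}
We revisit the theorem of De Anna and Paicu on global solutions of the corotational Oldroyd-B model with large data in critical Besov spaces. We show that the stress estimate stated in that theorem is false, and so is the transport lemma on which its proof rests.

We then give a short proof of its existence and uniqueness assertions under one additional condition on the high frequencies of the data. The condition holds for data with any positive amount of extra regularity, and on a dense $G_\delta$ subset of the critical space. For the remaining critical data we obtain only local solutions.

The same proof covers dimension $d\ge3$, for data that are small in weak Lebesgue spaces.
\end{abstract}
\maketitle

\section{Introduction}

A viscoelastic fluid carries an elastic stress that is transported and turned by the flow, and that acts back on it. We consider the corotational Oldroyd-B model
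\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\tau+u\cdot\nabla\tau+a\tau-\omega\tau+\tau\omega=\mu\,\mathbb D,\\
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla \mathrm p=\Div\tau,\qquad \Div u=0,\\
&(u,\tau)_{|t=0}=(u_0,\tau_0),
\end{aligned}\right.
\end{equation}
in $\RR^d$, $d\ge2$. Here $u$ is the velocity, $\tau$ is the conformation tensor, $\mathbb D$ and $\omega$ are the symmetric and skew parts of $\nabla u$, and $a,\mu\ge0$. After rescaling $t$, $u$ and $\tau$ we may take $\nu=1$. Throughout, $d<p<\infty$ and $B=\BB^{d/p}_{p,1}$.

Guillop\'e and Saut \cite{GS} constructed local strong solutions. Lions and Masmoudi \cite{LM} constructed global weak solutions of the corotational model.

Chemin and Masmoudi \cite{CM} introduced the critical Besov setting. They also proved that a smooth planar solution of \eqref{sys} persists as long as $\tau\in L^1_tL^\infty_x$. Lei, Masmoudi and Zhou \cite{LMZ} gave an easier proof of this criterion. When $\mu=0$, global existence for smooth planar data is therefore known.

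De Anna and Paicu \cite[Theorem 1.1]{DP} state that for $d=2$ and $\mu=0$ the solution is global for all $u_0\in L^2\cap\BB^{2/p-1}_{p,1}$ and $\tau_0\in L^2\cap B$, is unique if $p\le4$, and satisfies
\begin{equation}\label{false}
\|\tau(t)\|_B\le e^{-at}\|\tau_0\|_B\,e^{C\Upsilon}.
\end{equation}
Here $\Upsilon$ is a continuous function of $t$, $\|u_0\|_{L^2\cap\BB^{-1}_{\infty,1}}$ and $\|\tau_0\|_{L^2\cap\BB^0_{\infty,1}}$. Their Theorem 1.6 is a counterpart for $d\ge3$ and small data, modelled on Danchin and Paicu \cite{DaP}. Both proofs apply the logarithmic transport estimate of Vishik \cite{Vi} and Hmidi and Keraani \cite{HK} to the equation for $\tau$.

\emph{We do not prove the theorem of \cite{DP} at full strength.} The situation is as follows.
\begin{itemize}
\item Estimate \eqref{false} is false, so the theorem cannot hold as stated. The logarithmic estimate \cite[Lemma 3.2]{DP} is also false, because of the term $\omega\tau-\tau\omega$.
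\item We prove global existence and uniqueness in the spaces of \cite{DP}, with a corrected estimate, under the additional condition \eqref{tail} below.
\item For critical data that violate \eqref{tail} we prove local existence and uniqueness. We do not know whether these solutions are global.
\end{itemize}

\begin{definition}\label{def}
Data $u_0\in\BB^{d/p-1}_{p,1}$, with $\Div u_0=0$, and $\tau_0\in B$ are \emph{admissible} in either of two cases:
\begin{itemize}
\item $d=2$ and $u_0,\tau_0\in L^2$;
\item $d\ge3$, $\mu=0$ and $\|u_0\|_{L^{d,\infty}}+\|\tau_0\|_{L^{d/2,\infty}}\le\ee$, where $\ee=\ee(d)$ is small.
\end{itemize}
We write $R$ for an upper bound on all these norms of the data. A \emph{solution} on $(0,T)$ is a distributional solution, with the pressure eliminated by the Leray projector $\Pp$, such that
\[
u\in L^\infty(0,T;\BB^{d/p-1}_{p,1})\cap L^1(0,T;\BB^{d/p+1}_{p,1}),\qquad\tau\in L^\infty(0,T;B).
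\]
We also require $u\in L^\infty_tL^2\cap L^2_t\dot H^1$ and $\tau\in L^\infty_tL^2$ if $d=2$, and $u\in L^\infty_tL^{d,\infty}$ and $\tau\in L^\infty_tL^{d/2,\infty}$ if $d\ge3$.
\end{definition}

The tail of the critical norm of the data is
\[
\epsilon_N=\sum_{j>N}2^{jd/p}\big(2^{-j}\|\Dd_ju_0\|_{L^p}+\|\Dd_j\tau_0\|_{L^p}\big).
\]
It always tends to zero. Our additional condition is
\begin{equation}\label{tail}
\liminf_{N\to\infty}e^{\lambda\sqrt N}\epsilon_N=0\qquad\text{for every }\lambda>0.
\end{equation}

\begin{theorem}\label{thm:global}
Let $\mu=0$ and $a\ge0$. Admissible data satisfying \eqref{tail} generate a solution on every finite time interval, and on $(0,\infty)$ if $a>0$. It is unique if $p\le2d$.

More precisely, let $T<\infty$, or $T\le\infty$ if $a>0$. There is $\Lambda=\Lambda(d,p,a,T,R)$ with the following property. If $\epsilon_N<2^{-\Lambda\sqrt N}$ for one integer $N\ge\Lambda$, then there is a solution on $(0,T)$ with $\int_0^T\|\nabla u\|_{L^\infty}\le\Lambda N$ and
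\begin{equation}\label{bound}
e^{at}\|\tau(t)\|_B+\|u(t)\|_{\BB^{d/p-1}_{p,1}}+\int_0^t\|\nabla u\|_B\le e^{\Lambda N}\big(\|u_0\|_{\BB^{d/p-1}_{p,1}}+\|\tau_0\|_B\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:local}
Let $a,\mu\ge0$. All admissible data generate a solution on an interval $(0,T_*)$, where $T_*>0$ depends only on $d,p,a,\mu,R$. It is unique if $p\le2d$. If $d=2$ and \eqref{tail} holds, the lifespan tends to infinity as $\mu\to0$.
\end{theorem}

\begin{theorem}\label{thm:false}
Let $d=2$, $\mu=0$, $a\ge0$ and $t>0$. For every $C_0$ there are smooth compactly supported data with
\[
\|u_0\|_{L^2\cap\BB^{-1}_{\infty,1}}+\|\tau_0\|_{L^2\cap B}\le1
\]
for which every solution satisfies $\|\tau(t)\|_B>C_0\|\tau_0\|_B$. In particular \eqref{false} fails.
\end{theorem}

\begin{remark}
Condition \eqref{tail} holds if $\epsilon_N=O(2^{-\delta N})$ for some $\delta>0$, hence for data with any positive amount of extra regularity. It defines a $G_\delta$ set that contains all band-limited data, so it holds generically in the critical space. In dimension two, every admissible datum is even the sum of two data satisfying \eqref{tail}: cut the frequency axis into intervals of rapidly increasing length and assign them alternately.

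The range $2<p<\infty$ is that of \cite[Theorem 1.1]{DP}. For $d\ge3$ we do not discuss the persistence of the stronger norms with $p\le d$, nor strong continuity in time.
\end{remark}

Put $V(t)=\int_0^t\|\nabla u\|_{L^\infty}$. The bound on $V$ rests on two inequalities.
\begin{itemize}
\item The term $u\otimes u$ is controlled by one product estimate. In the plane it needs only $u\in L^4_tL^4_x$, and it replaces the three-part splitting of $u$ and the nine product estimates of \cite[Section 4.1]{DP}. The same computation handles $d\ge3$.
\item The stress is compared along two trajectories. Rotations are isometries, so this comparison is elementary. In $\BB^s_{d/s,1}$ it costs a factor $\exp(C/s+3sV)$. With $s=N^{-1/2}$ and $V\lesssim N$, the cost is $e^{C\sqrt N}$, which explains \eqref{tail}.
\end{itemize}

Several ingredients are borrowed. The closest argument is the logarithmic bootstrap of \cite{CM,LMZ}, which needs a fixed amount of extra regularity. Letting the Lebesgue exponent grow goes back to Yudovich \cite{Yu}. H\"older estimates of the stress along trajectories appear in Constantin and Sun \cite{CS}. Sharp bounds for measure-preserving compositions, aimed at transport equations with a Riesz forcing, are due to Bernicot and Keraani \cite{BK}. The telescoping of $u\otimes u$ is Meyer's linearization, and the weak-$L^d$ estimate is due to Meyer \cite{Me} and Yamazaki \cite{Ya}. Using smallness in weak Lebesgue spaces to absorb the convection is the idea of \cite{DaP,DP}. Li, Yu and Zhu \cite{LYZ} used the term $\omega\tau-\tau\omega$ to prove ill-posedness in $\BB^{d/p-1}_{p,r}\times\BB^{d/p}_{p,r}$ for $r>1$.

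Section \ref{sec:tools} introduces the norms, and Section \ref{sec:apriori} proves the two inequalities. Sections \ref{sec:global}, \ref{sec:local} and \ref{sec:false} prove Theorems \ref{thm:global}, \ref{thm:local} and \ref{thm:false}.

\section{Functional spaces and tools from harmonic analysis}\label{sec:tools}

We use the Littlewood--Paley operators $\Sd_j$ and $\Dd_j=\Sd_{j+1}-\Sd_j$ of \cite[Chapter 2]{BCD}. We write $\|\cdot\|_q$ for the $L^q$ norm and use the Frobenius norm on matrices. The constants in Bernstein's inequalities and in
\begin{equation}\label{heat}
\|e^{t\Delta}\Dd_jf\|_q+2^{-j}\|e^{t\Delta}\Pp\Div\Dd_jf\|_q\le Ce^{-c4^jt}\|\Dd_jf\|_q
\end{equation}
do not depend on $q\in[1,\infty]$. The space $B$ is an algebra. It embeds in $\BB^0_{\infty,1}$, whose elements are bounded and continuous, and it embeds compactly in $L^2_{\rm loc}$. Besov norms are lower semicontinuous under weak limits.

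For $0<s<1$ and an integer $L\ge0$, set $q=d/s$ and
\[
\|f\|_{s,L}=\sum_{j\in\mathbb Z}w_j2^{js}\|\Dd_jf\|_q,\qquad w_j=2^{s\min(\max(j,0),L)}.
\]
We use only two choices of parameters:
\[
\text{(I)}\quad s=d/p,\ L=0;\qquad\qquad\text{(II)}\quad s\le\min(1/4,d/p),\ L\text{ arbitrary}.
\]
Choice (I) gives the norm of $B$. Choice (II) asks for $s$ extra derivatives, but only up to frequency $2^L$. Constants $C$ never depend on $s$ or $L$.

The same norm can be measured by differences. Put
\[
E_f(r)=\Big(\iint_{|x-y|\le r}|f(x)-f(y)|^q\,dx\,dy\Big)^{1/q},\qquad[f]=\sum_{j\in\mathbb Z}w_j4^{js}E_f(2^{-j}).
\]

\begin{lemma}\label{lem:diff}
We have $C^{-1}\|f\|_{s,L}\le[f]\le Cs^{-1}\|f\|_{s,L}$. If $X$ is a measure-preserving bijection with Lipschitz constant at most $e^V$, $V\ge0$, then $[f\circ X]\le8e^{3sV}[f]$.
\end{lemma}

\begin{proof}
For $n\ge0$ we have $w_{j+n}\le2^{sn}w_j$, so
\begin{equation}\label{shift}
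\sum_jw_j4^{js}E_f(2^{n-j})\le2^{3sn}[f].
\end{equation}
Since $E_{f\circ X}(r)\le E_f(e^Vr)$, the last assertion follows with $n=\lceil V/\ln2\rceil$.

The kernel of $\Dd_j$ has mean zero and decays rapidly. H\"older's inequality on the dyadic shells of radius $2^{n-j}$ therefore gives
\[
\|\Dd_jf\|_q\le C2^{js}\sum_{n\ge0}2^{-4n}E_f(2^{n-j}).
\]
With \eqref{shift}, this proves $\|f\|_{s,L}\le C[f]$.

Conversely, $\|f(\cdot+h)-f\|_q\le C\sum_k\min(1,2^k|h|)\|\Dd_kf\|_q$. Hence
\[
[f]\le C\sum_k\|\Dd_kf\|_q\sum_jw_j2^{js}\min(1,2^{k-j}).
\]
The terms $j\le k$ of the inner sum contribute at most $Cs^{-1}w_k2^{ks}$. The terms $j>k$ contribute at most $Cw_k2^{ks}$, because successive values of $w_j2^{js}$ have ratio at most $2^{\max(1/2,d/p)}<2$.
\end{proof}

\section{A-priori estimates for the velocity and the conformation tensor}\label{sec:apriori}

In this section and in Section \ref{sec:lip}, the admissible data are test functions, and $u_0$ is the divergence of a test function. We use the classical local theory \cite{CM} in the following form. There is a maximal solution in $\mathcal C([0,T^*);H^k)$ for every $k$, and if $T^*<\infty$ then $\|\nabla u\|_\infty+\|\tau\|_\infty^2$ is not integrable on $(0,T^*)$. The criterion comes from the standard energy inequality
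\[
\frac{d}{dt}\|(u,\tau)\|_{H^k}^2\le C_{k,\mu}\big(1+\|\nabla u\|_\infty+\|\tau\|_\infty^2\big)\|(u,\tau)\|_{H^k}^2 .
\]
Duhamel's formula reads
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-t')\Delta}\Pp\Div F(t')\,dt',\qquad F=\tau-u\otimes u.
\end{equation}
It shows that $\|\Dd_ju\|_2=O(2^j)$ as $j\to-\infty$, so all the norms below are finite. We work on $[0,T)$ with $T\le T^*$, and we let $\Theta$ be an upper bound for $\int_0^Te^{-at}dt$.

\subsection{Lebesgue and Lorentz bounds}\label{sec:basic}
Since $\omega$ is skew, $[\omega,\sigma]=\omega\sigma-\sigma\omega$ is orthogonal to $\sigma$ for every matrix $\sigma$. If $\mu=0$, it follows that $e^{at}|\tau|$ is transported by the flow, so all its Lebesgue and Lorentz norms are constant. In general,
\begin{equation}\label{sup}
\|\tau(t)\|_\infty\le\|\tau_0\|_\infty+\mu V(t).
\end{equation}

Let $d=2$. The energy inequalities are
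\begin{align*}
\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2&\le\|u_0\|_2^2+\Theta\|\tau_0\|_2^2&&(\mu=0),\\
\frac d{dt}\|(u,\tau)\|_2^2+\|\nabla u\|_2^2&\le(1+\mu)^2\|\tau\|_2^2&&(\mu\ge0).
\end{align*}
By Ladyzhenskaya's inequality $\|u\|_4^4\le C\|u\|_2^2\|\nabla u\|_2^2$, they bound $\int_0^T\|u\|_4^4$. The bound depends on $R,\Theta$ if $\mu=0$, and on $R,T$ and an upper bound for $\mu$ in general.

Let $d\ge3$, and put $\Phi=\sup_{t'\le t}\|F(t')\|_{L^{d/2,\infty}}$. The kernel of $e^{t\Delta}\Pp\Div$ is bounded by $C(\sqrt t+|x|)^{-d-1}$. This operator therefore maps $L^{d/2,\infty}$ into itself with norm $Ct^{-1/2}$, and into $L^\infty$ with norm $Ct^{-3/2}$. In the integral in \eqref{duh}, the part $t-t'>\delta$ is at most $C\Phi\delta^{-1/2}$ pointwise. The rest has $L^{d/2,\infty}$ norm at most $C\Phi\delta^{1/2}$.

Given $\lambda>0$, choose $\delta$ so that $C\Phi\delta^{-1/2}=\lambda/2$. The integral then exceeds $\lambda$ on a set of measure at most $C(\Phi/\lambda)^d$. Thus $\|u(t)\|_{L^{d,\infty}}\le C\ee+C\sup_{t'\le t}\|u(t')\|_{L^{d,\infty}}^2$. By continuity in time,
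\begin{equation}\label{lorentz}
\|u(t)\|_{L^{d,\infty}}\le C\ee .
\end{equation}

\subsection{The velocity}

\begin{lemma}\label{lem:u}
Let $2\le q\le\infty$ and $0<m_j\le m_{j+1}\le2m_j$. Put
\[
\|f\|=\sum_jm_j\|\Dd_jf\|_q,\qquad P(t)=\sum_jm_j2^{-j}\|\Dd_ju(t)\|_q .
\]
Then, for $t<T$,
\[
P(t)+\int_0^t\|\nabla u\|\le K\Big(P(0)+\int_0^t\|\tau\|\Big).
\]
Here $K=C\exp(C\int_0^T\|u\|_4^4)$ if $d=2$, and $K=C$ if $d\ge3$. The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
By \eqref{heat} and \eqref{duh}, the left side is at most $CP(0)+C\int_0^t(\|\tau\|+\|u\otimes u\|)$. Write
\[
u\otimes u=\sum_k\big(\Dd_ku\otimes\Sd_{k+1}u+\Sd_ku\otimes\Dd_ku\big).
\]
The operator $\Dd_j$ annihilates the $k$-th term when $j>k+2$. For $j\le k+2$, the inequalities of Bernstein and H\"older bound its image in $L^q$ by
\[
C2^{j/2}n_k\|\Dd_ku\|_q,\qquad n_k=\|\Sd_ku\|_{2d}+\|\Sd_{k+1}u\|_{2d}.
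\]
Summing first in $j$ gives
\[
\|u\otimes u\|\le C\sum_km_k2^{k/2}n_k\|\Dd_ku\|_q .
\]
If $d=2$, then $2^{k/2}n_k\le C2^{k/2}\|u\|_4\le\delta2^k+C_\delta2^{-k}\|u\|_4^4$ for every $\delta>0$. Hence $\|u\otimes u\|\le C\delta\|\nabla u\|+C_\delta\|u\|_4^4P$. We absorb the first term and apply Gronwall's lemma.

If $d\ge3$, Young's inequality and \eqref{lorentz} give $n_k\le C\ee2^{k/2}$. Hence $\|u\otimes u\|\le C\ee\|\nabla u\|$, which is absorbed.
\end{proof}

The case $q=\infty$, $m_j=1$ gives
\begin{equation}\label{V}
V(t)\le CK\Big(R+\int_0^t\|\tau\|_{\BB^0_{\infty,1}}\Big).
\end{equation}

\subsection{The conformation tensor}
Let $M$ satisfy
\[
e^{at}\big(\|\tau(t)\|_d+2\|\tau(t)\|_\infty+\mu\big)\le M\qquad\text{on }[0,T).
\]
If $\mu=0$ we may take $M=CR$. From now on, $\Gamma,\Gamma_1,\Gamma_2\ge1$ denote constants that depend only on $d,p,R$ and on upper bounds for $K,M,\Theta$. We take $m_j=w_j2^{js}$ and $q=d/s$ in Lemma \ref{lem:u}, and we set $A=P(0)+\|\tau_0\|_{s,L}$.

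\begin{prop}\label{prop:tau}
For both choices \textup{(I)} and \textup{(II)}, and for $t<T$,
\[
e^{at}\|\tau(t)\|_{s,L}+P(t)+\int_0^t\|\nabla u\|_{s,L}\le A\exp\Big(\frac\Gamma s+3sV(t)\Big).
\]
\end{prop}

\begin{proof}
Put $\sigma=e^{at}\tau$, and let subscripts $1,2$ denote values along two trajectories. Then
\[
\frac d{dt}(\sigma_1-\sigma_2)=[\omega_1,\sigma_1-\sigma_2]+[\omega_1-\omega_2,\sigma_2]+\mu e^{at}(\mathbb D_1-\mathbb D_2).
\]
The first term on the right is orthogonal to $\sigma_1-\sigma_2$. Therefore
\begin{equation}\label{two}
\frac d{dt}|\sigma_1-\sigma_2|\le M\,|(\nabla u)_1-(\nabla u)_2| .
\end{equation}
Let $X_{t'}$ send the position of a particle at time $t$ to its position at time $t'\le t$. This map preserves measure and has Lipschitz constant at most $e^{V(t)-V(t')}$. Integrating \eqref{two} and using Minkowski's inequality, we get
\[
[\sigma(t)]\le[\tau_0\circ X_0]+M\int_0^t[\nabla u(t')\circ X_{t'}]\,dt'.
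\]
With $g=e^{-3sV}$ and $Z(t)=\int_0^tg\|\nabla u\|_{s,L}$, Lemma \ref{lem:diff} turns this into
\begin{equation}\label{gtau}
g(t)e^{at}\|\tau(t)\|_{s,L}\le Cs^{-1}\big(A+MZ(t)\big).
\end{equation}
The function $g$ is nonincreasing and $g(0)=1$. On $[0,t]$ it is thus an average of indicator functions of intervals $[0,t'']$ with $t''\le t$. Averaging Lemma \ref{lem:u} over these intervals gives
\[
Z(t)\le K\Big(A+\int_0^tg\|\tau\|_{s,L}\Big).
\]
Inserting \eqref{gtau} and applying Gronwall's lemma, we obtain
\[
A+MZ(t)\le(1+KM)\,A\,e^{CKM\Theta/s}.
\]
Now \eqref{gtau} gives the bound on $\tau$, and Lemma \ref{lem:u} gives the bounds on $u$.
\end{proof}

\section{Global-in-time solutions}\label{sec:global}

\subsection{Lipschitz regularity of the flow}\label{sec:lip}

\begin{prop}\label{prop:lip}
Let $\Lambda$ be an integer, large in terms of $d,p,R,K,M,\Theta$. If $\epsilon_N<2^{-\Lambda\sqrt N}$ for an integer $N\ge\Lambda$, then $V\le\Lambda N$ and \eqref{bound} hold on $[0,T)$.
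\end{prop}

\begin{proof}
Use choice (II) with $s=N^{-1/2}$ and $L=\Lambda N$. Since $q\ge p$, Bernstein's inequality gives
\[
A\le C\big(2^{sN}R+2^{sL}\epsilon_N\big)\le C(R+1)2^{sN}.
\]
As $1/s=sN\ge1$, Proposition \ref{prop:tau} yields
\begin{equation}\label{weighted}
e^{at}\|\tau(t)\|_{s,L}\le2^{s\Gamma_1(N+V(t))},
\end{equation}
with $\Gamma_1$ independent of $N$ and $\Lambda$. For an integer $0\le J\le L$, we split the frequencies into $j<0$, $0\le j<J$ and $j\ge J$. This gives
\[
\|\tau\|_{\BB^0_{\infty,1}}\le C\big(\|\tau\|_d+J\|\tau\|_\infty+2^{-sJ}\|\tau\|_{s,L}\big).
\]
As long as $\Gamma_1(N+V(t))\le L$, we may take $J=\lceil\Gamma_1(N+V(t))\rceil$. Then \eqref{weighted} gives
\[
\|\tau(t)\|_{\BB^0_{\infty,1}}\le\Gamma e^{-at}\big(N+V(t)\big).
\]
By \eqref{V} and Gronwall's lemma, $N+V(t)\le\Gamma_2N$, again with $\Gamma_2$ independent of $N$ and $\Lambda$.

If $\Lambda>\Gamma_1\Gamma_2$, then $\Gamma_1(N+V)$ starts below $L$ and can never reach it. So $V\le\Gamma_2N$ on $[0,T)$. Proposition \ref{prop:tau} with choice (I) now gives \eqref{bound}.
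\end{proof}

When $\mu=0$, the constants $K$ and $M$ are bounded in terms of $R$ and $\Theta$. For the times $T$ allowed in Theorem \ref{thm:global} we have $\Theta<\infty$. Applying the proposition on $[0,\min(T,T^*))$ and using the continuation criterion, we find $T^*\ge T$. This proves the quantitative part of Theorem \ref{thm:global} for the smooth data of Section \ref{sec:apriori}.

\subsection{Passage to the limit}\label{sec:limit}
Now take general admissible data. Write $(\Sd_n-\Sd_{-n})u_0=\Div G^n$, where $G^n$ is the skew matrix
\[
G^n_{ij}=(\Sd_n-\Sd_{-n})\Delta^{-1}(\partial_ju_{0,i}-\partial_iu_{0,j}).
\]
With a test function $\chi$ equal to $1$ near the origin, set
\[
u_0^n=\Div\big(\chi(\cdot/r_n)G^n\big),\qquad\tau_0^n=\chi(\cdot/r_n)(\Sd_n-\Sd_{-n})\tau_0 .
\]
Recall that $W^{1,p}\subset B$. If $r_n\to\infty$ fast enough, these data converge to $(u_0,\tau_0)$ in $\BB^{d/p-1}_{p,1}\times B$. Their $L^2$ or Lorentz norms are at most $C$ times those of $(u_0,\tau_0)$, and we fix $\ee$ and $\Lambda$ accordingly. The strict inequality $\epsilon_N<2^{-\Lambda\sqrt N}$ persists for large $n$. The solutions $(u^n,\tau^n)$ therefore satisfy Proposition \ref{prop:lip} and the bounds of Section \ref{sec:basic}, uniformly in $n$.

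Consider a finite time interval. By interpolation, $u^n$ is bounded in $L^2_tB$, and $\nabla u^n$ is bounded in $L^r_tL^p$ with $r=2p/(2p-d)>1$. Moreover $F^n=\tau^n-u^n\otimes u^n$ is bounded in $L^2_tL^d$. For $d=2$ this is the $L^4_tL^4$ bound, and for $d\ge3$ it follows from $\|u\|_{2d}^2\le C\|u\|_{L^{d,\infty}}\|u\|_\infty$.

The equations then bound $\partial_tu^n$ and $\partial_t\tau^n$ in $L^r_tW^{-2,d}_{\rm loc}$. By the Aubin--Lions lemma \cite{Si}, along a subsequence,
\[
u^n\to u\ \text{ in }L^2_tL^2_{\rm loc},\qquad\tau^n\to\tau\ \text{ in }\mathcal C_tL^2_{\rm loc},\qquad\nabla u^n\rightharpoonup\nabla u\ \text{ in }L^r_tL^p.
\]
Every term of \eqref{sys} passes to the limit, and the bounds survive by lower semicontinuity. Under \eqref{tail} a suitable $N$ exists for every $T$, and a diagonal extraction gives a global solution.

\subsection{Uniqueness}\label{sec:unique}
We allow $\mu\ge0$. By embedding we may take $p=2d$, so that $B=\BB^{1/2}_{2d,1}$. Write $\|\cdot\|_\pm$ for the norms of the nonhomogeneous spaces $B^{\pm1/2}_{d,d}$, and put $\delta_hf=f(\cdot+h)-f$.

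For $r\in\{d,d'\}$, the space $B^{1/2}_{r,r}$ has the norm
\[
\|f\|_r+\Big(\int\|\delta_hf\|_r^r\,|h|^{-d-r/2}\,dh\Big)^{1/r}.
\]
It embeds in $L^{r^*}$, where $1/r^*=1/r-1/(2d)$. The dual of $B^{1/2}_{d',d'}$ is $B^{-1/2}_{d,d}$. H\"older's inequality gives
\begin{align*}
\|\delta_h(\phi g)\|_{d'}&\le\|g\|_\infty\|\delta_h\phi\|_{d'}+\|\phi\|_{(d')^*}\|\delta_hg\|_{2d},\\
\|\delta_h(\phi f)\|_{(2d)'}&\le\|f\|_{d^*}\|\delta_h\phi\|_{d'}+\|\phi\|_{(d')^*}\|\delta_hf\|_d\le C|h|^{1/2}\|f\|_+\|\phi\|_{B^{1/2}_{d',d'}}.
\end{align*}
The first line shows that $g\in B$ is a multiplier of $B^{1/2}_{d',d'}$. The second bounds $\phi f$ in $\BB^{1/2}_{(2d)',\infty}$, which pairs with $\nabla g\in\BB^{-1/2}_{2d,1}$. By duality,
\begin{equation}\label{prod}
\|fg\|_-\le C\|f\|_-\|g\|_B,\qquad\|f\nabla g\|_-\le C\|f\|_+\|g\|_B .
\end{equation}
Composition with a measure-preserving bi-Lipschitz map is bounded on $B^{1/2}_{d',d'}$, by a change of variables in the double integral. It is therefore bounded on the dual as well.

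Let $(v,\theta)=(u_1-u_2,\tau_1-\tau_2)$ be the difference of two solutions with the same data, and let $t\le1$. Constants may now depend on the two solutions. We have
\[
v(t)=\int_0^te^{(t-t')\Delta}\Pp\Div H\,dt',\qquad H=\theta-v\otimes u_1-u_2\otimes v .
\]
As in Section \ref{sec:limit}, $H\in L^2_tL^d$ and $u_i\in L^2_tB$. The following maximal regularity estimate holds:
\begin{equation}\label{maxreg}
Y(t):=\sup_{(0,t)}\|v\|_-+\Big(\int_0^t\|v\|_+^2\Big)^{1/2}\le C\Big(\int_0^t\|H\|_-^2\Big)^{1/2}<\infty .
\end{equation}
Indeed, the block $\Sd_0v$ is harmless. For $j\ge0$, \eqref{heat} bounds $\|\Dd_jv\|_d$ by $C\|\Dd_jH\|_{L^2_tL^d}$. It also bounds $2^j\|\Dd_jv\|_d$ by a constant times the maximal function in time of $\|\Dd_jH\|_d$. The first term of $Y$ is then handled by Minkowski's inequality. The second is handled by the boundedness of the maximal operator on $L^2(\ell^d)$ \cite{FS}.

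Next, $\theta\in L^\infty_tL^d$ solves
\[
\partial_t\theta+u_1\cdot\nabla\theta=-a\theta+[\omega(u_1),\theta]-v\cdot\nabla\tau_2+[\omega(v),\tau_2]+\mu\mathbb D(v).
\]
Integrating along the flow of $u_1$ and using \eqref{prod}, we get
\[
\|\theta(t)\|_-\le C\int_0^t\big((a+\|\nabla u_1\|_B)\|\theta\|_-+\|v\|_+\big).
\]
By Gronwall's lemma, $\|\theta(t)\|_-\le C\sqrt t\,Y(t)$. Now \eqref{prod} and \eqref{maxreg} give
\[
Y(t)\le C\big(t+\|(u_1,u_2)\|_{L^2(0,t;B)}\big)Y(t).
\]
So $v$ and $\theta$ vanish for small $t$. The argument can be restarted at any time up to which the solutions agree. This completes the proof of Theorem \ref{thm:global}. \qed

\section{Local-in-time solutions and the case of positive $\mu$}\label{sec:local}

We prove Theorem \ref{thm:local}. Sections \ref{sec:limit} and \ref{sec:unique} apply for every $\mu\ge0$. By \eqref{sup}, Proposition \ref{prop:tau} and the continuation criterion, it suffices to bound $V$ for the smooth approximations.

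On $[0,1]$, the constant $K$ is bounded in terms of $R$ and $\mu$. Put $V_0=CKR+1$, with $C$ as in \eqref{V}. As long as $V\le V_0$, Section \ref{sec:basic} bounds $M$ in terms of $R,a,\mu$. Then \eqref{V} and Proposition \ref{prop:tau} with choice (I) give
\[
V(t)\le V_0-1+\Gamma e^{3V_0}\,t .
\]
Hence $V<V_0$ up to the time $T_*=\frac12\Gamma^{-1}e^{-3V_0}$.

Now let $d=2$, assume \eqref{tail}, and fix $T<\infty$. As long as $\mu(1+V)\le1$, the constants $K$ and $M$ on $[0,T]$ are bounded independently of $\mu$. Proposition \ref{prop:lip} then gives $V\le\Lambda N$, with $\Lambda$ and $N$ independent of $\mu$. If $\mu(1+\Lambda N)<1$, the assumption $\mu(1+V)\le1$ never breaks down, and the solution exists up to time $T$. \qed

\section{Counterexamples in dimension two}\label{sec:false}

Let $d=2$, $\mu=0$ and $(\nabla u)_{ij}=\partial_ju_i$. The opposite convention only changes the sign of $\phi$ below.

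Let $v$ be a circular flow with radial vorticity $\zeta$, and let $\rho$ be radial. Radial functions are constant along the trajectories of $v$. So the first equation of \eqref{sys}, with velocity $v$, has the solution
\begin{equation}\label{explicit}
\sigma(t)=e^{-at}\rho\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix},\qquad\phi=\int_0^t\zeta\,dt' .
\end{equation}

For radial $h\in\mathcal C_c^\infty(\RR^2\setminus\{0\})$, $h\neq0$, put $g_k=h\cos(k|x|)$. Then
\begin{equation}\label{osc}
\limsup_{k\to\infty}\|g_k\|_{\BB^0_{\infty,1}}\le C\|h\|_\infty,\qquad\|g_k\|_B\to\infty .
\end{equation}
To prove the first claim, use $\|\nabla g_k\|_\infty\le k\|h\|_\infty+C_h$ for the blocks with $2^j>k$. For the other blocks, write
\[
g_k=k^{-1}\Div\Big(h\sin(k|x|)\frac x{|x|}\Big)+k^{-1}r_k,
\]
with $r_k$ bounded in $L^1\cap L^\infty$. This gives $\|\Dd_jg_k\|_\infty\le C2^jk^{-1}\|h\|_\infty+C_hk^{-1}\min(1,4^j)$, and we sum. The second claim holds because $B$ embeds compactly in $L^2_{\rm loc}$, while no subsequence of $g_k$ converges there.

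\subsection{Proof of Theorem \ref{thm:false}}
\emph{Step 1: a stream function.} Fix $h$ supported in $\{1/2<|x|<1\}$, and set
\[
\psi(x)=\frac cn\sum_{i=1}^ng_k(2^{mi}x),\qquad m\ge1.
\]
For large $k$, \eqref{osc} gives $\|\psi\|_{\BB^0_{\infty,1}}\le Cc\|h\|_\infty$. The supports of the terms are disjoint, so $\|\nabla\psi\|_2=cn^{-1/2}\|\nabla g_k\|_2$. As $m\to\infty$ we have $\|\psi\|_B\to c\|g_k\|_B$, because the terms generate distant translates of one $\ell^1$ sequence of block norms.

We choose $c$ small, and then $k$, $n$, $m$ large, in this order. This makes $\|\psi\|_B$ as large as we wish, while $\|\psi\|_\infty\le\frac12$ and $u_0=\nabla^\perp\psi$ has norm at most $\frac12$ in $L^2\cap\BB^{-1}_{\infty,1}$.

\emph{Step 2: the passive stress.} The circular flow $v=\nabla^\perp e^{t\Delta}\psi$ solves the Navier--Stokes equations. For this flow $\phi=e^{t\Delta}\psi-\psi$, so $|\phi|\le1$. Fix radial test functions $0\le\chi,\rho\le1$, with $\chi=1$ on the unit disc and $\rho=1$ on the support of $\chi$. Then
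\[
\psi=\chi e^{t\Delta}\psi-\chi\arcsin(\rho\sin\phi).
\]
The first term is bounded in $B$ in terms of $t$. Since $\arcsin$ is Lipschitz on $[-\sin1,\sin1]$, Lemma \ref{lem:diff} gives $\|\psi\|_B\le C_{t,a}(1+\|\sigma(t)\|_B)$. As $\sigma(0)$ does not depend on $\psi$, we can fix $\psi$ so that $\|\sigma(t)\|_B>C_0\|\sigma(0)\|_B$.

\emph{Step 3: the coupled system.} Let $(u^\eta,\tau^\eta)$ be any solution with data $(u_0,\eta\sigma(0))$. One exists by Theorem \ref{thm:global}. Since $\|\tau^\eta\|_2\le C\eta$, the difference $z=u^\eta-v$ satisfies
\[
\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le2\|\nabla v\|_\infty\|z\|_2^2+C\eta^2 .
\]
So $z=O(\eta)$ in $L^2(0,t;H^1)$. The equations for $\tau^\eta$ and $\sigma$ then give
\[
\|\eta^{-1}\tau^\eta(t)-\sigma(t)\|_2\le\int_0^t\big(\|z\|_2\|\nabla\sigma\|_\infty+2\|\nabla z\|_2\|\sigma\|_\infty\big)=O(\eta),
\]
uniformly in the choice of solution. By lower semicontinuity, $\|\tau^\eta(t)\|_B>C_0\|\eta\sigma(0)\|_B$ for all small $\eta$. \qed

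\subsection{Failure of the logarithmic estimate}
For $a=0$, \cite[Lemma 3.2]{DP} asserts that solutions of the linear stress equation with a given velocity $v$ satisfy
\[
\|\sigma(1)\|_{\BB^0_{\infty,1}}\le C\|\sigma(0)\|_{\BB^0_{\infty,1}}\Big(1+\int_0^1\|\nabla v\|_{\BB^0_{\infty,1}}\Big).
\]
In \eqref{explicit}, take $\rho=h\cos(k|x|)$ and the steady vorticity $\zeta=\tilde h\cos(k|x|)$. Here $0\le\tilde h\le1$ is a radial test function, supported away from the origin and equal to $1$ on the support of $h$.

By \eqref{osc}, the right side is at most $C\|h\|_\infty$ for large $k$. On the other hand,
\[
\sigma_{12}(1)=h\cos(k|x|)\sin(\cos(k|x|))\rightharpoonup c_0h,\qquad c_0=\frac1{2\pi}\int_0^{2\pi}\cos y\,\sin(\cos y)\,dy>0 .
\]
The lemma would thus give $\|h\|_{\BB^0_{\infty,1}}\le C\|h\|_\infty$ for every such $h$. By approximation, the indicator function of an annulus would belong to $\BB^0_{\infty,1}$. This is impossible, since it is not continuous.

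\end{document}
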